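\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reg}{\mathrm{reg}}
\numberwithin{equation}{section}

\begin{document}

\title[Calabi-Yau metrics at a big and nef class]{A short proof of the convergence of Calabi-Yau metrics at a big and nef class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tosatti's theorem on the limit of the Ricci-flat metrics of a projective Calabi-Yau manifold whose classes tend to a big and nef class. No existence, uniqueness or stability theory for weak solutions of Monge-Amp\`ere equations is used. A single mean value inequality gives both the uniform bound for the potentials and the continuity of their limit across the exceptional set. The arithmetic-geometric mean inequality shows that the limit is unique.
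\end{abstract}

\maketitle

\section{Introduction}

By Yau's solution of the Calabi conjecture \cite{Y1}, every K\"ahler class on a compact K\"ahler manifold with vanishing real first Chern class contains exactly one Ricci-flat metric. These metrics can almost never be written down, and much of what is known about them comes from watching them degenerate. The most basic degeneration keeps the complex structure and pushes the class to the boundary of the ample cone. When the total volume stays away from zero, the outcome was determined by Tosatti \cite{To1}. Our purpose is to give a simpler proof of his theorem.

Throughout, $X$ is a connected projective manifold of dimension $n$ with $c_1(X)=0$ in $H^2(X,\R)$, and $N^1(X)_\R$ is its real N\'eron-Severi space. We fix a class $\alpha\in N^1(X)_\R$ which is nef, big (that is, $\alpha^n>0$) and not ample. Let $\alpha_t$, $0\leq t<1$, be ample classes with $\alpha_t\to\alpha$ as $t\to1$, and let $\omega_t$ be the Ricci-flat metric in $\alpha_t$.\\

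\noindent{\bf Question:}\ \emph{Do the metrics $\omega_t$ have a limit, and what is it?}\\

The problem goes back to Yau, Wilson and McMullen; see \cite{To1, To3} for its history. The answer is the following, where the algebraic terms are recalled in section \ref{algebra}.

\begin{thm}[Tosatti {\cite[Theorem 1.1]{To1}}]\label{main}
Let $f:X\to Y$ be the contraction map of $\alpha$ and let $E\subset X$ be its exceptional set.
\begin{itemize}
\item[(a)] $Y$ is a Calabi-Yau model, and $E$ is a proper analytic subvariety, equal to the null locus of $\alpha$. In particular, if $\alpha=c_1(L)$ then $E$ is the null locus of $L$.
\item[(b)] There is a smooth incomplete Ricci-flat K\"ahler metric $\omega_\infty$ on $X\backslash E$, depending only on $\alpha$, such that for every path $\alpha_t$ as above $\omega_t\to\omega_\infty$ in $C^\infty$ on compact subsets of $X\backslash E$.
\item[(c)] $\omega_\infty$ extends to $X$ as a closed positive current in $\alpha$ with continuous potentials. This current is the pullback of a singular Ricci-flat K\"ahler metric on $Y$.
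\end{itemize}
\end{thm}

The proof in \cite{To1} obtains estimates from a diameter bound, a Moser iteration and Tsuji's barrier argument. It then identifies the limit by the existence and uniqueness theorem of Eyssidieux-Guedj-Zeriahi \cite{EGZ}, and takes continuity from Zhang \cite{Zh}. Much has been done since. The smooth convergence holds for all nef and big $(1,1)$ classes \cite{BEGZ, CT}, the uniform estimate has a PDE proof \cite{GPT}, and continuity is known in great generality \cite{DZ, CGZ, GGZ, CC}. These continuity proofs all combine Ko\l odziej's capacity estimates \cite{Ko} with an approximation theorem for plurisubharmonic (psh) functions on singular spaces. There is also a geometric approach through the partial $C^0$ estimate, which gives H\"older continuity for smoothable varieties \cite{GKSS}.

We use none of these results. The proof rests on the inequality
$$\sup_X u\leq bs+Cs^{-n}\int_X u_+\,d\mu\qquad\text{if }\Delta_{\omega_t}u\geq-b,\quad 0<s\leq1,$$
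where $\mu$ is the normalized Calabi-Yau volume form. With $s=1$ it bounds the potentials. The Schwarz lemma then bounds the metrics, and the arithmetic-geometric mean inequality shows that they have only one limit point. With $s$ small, the same inequality says that the limit potential can drop near a fiber of $f$ only if it drops on a set of polynomial volume. A psh function cannot do that, and continuity follows.

This continuity argument is, to our knowledge, new. The other steps adapt known ideas, which are credited at the end of section \ref{prelim} and where they are used. The algebraic input is the base-point-free theorem and the local structure of the nef cone, as in \cite{To1}. Kodaira's lemma and Nakamaye's theorem are not needed.

Section \ref{algebra} collects the algebraic facts and proves part (a). Section \ref{prelim} contains the mean value inequality and the volume estimate for psh functions. Parts (b) and (c) are proved in section \ref{limits}. Section \ref{examples} illustrates the continuity argument on two examples, and section \ref{further} discusses what else the method gives.

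\section{Facts from algebraic geometry}\label{algebra}

A \emph{Calabi-Yau model} is a normal projective variety $Y$ with canonical singularities and $K_Y\sim_\Q0$. The \emph{null locus} of a nef class $\gamma$ is the union of the irreducible subvarieties $V$ of positive dimension with $\gamma^{\dim V}\cdot V=0$. We quote two standard consequences of the minimal model program for our manifold $X$.

\begin{thm}[Base-point-free theorem {\cite[Theorem 3.9.1]{BCHM}}]\label{bpf}
If $\gamma\in N^1(X)_\R$ is nef and big, there are a birational morphism $f:X\to Y$ with connected fibers onto a normal projective variety, and an ample $\R$-divisor $A$ on $Y$, such that $\gamma=f^*[A]$.
\end{thm}

The morphism $f$ is the \emph{contraction map} of $\gamma$. It is determined by $\gamma$, since it contracts exactly the curves on which $\gamma$ vanishes.

\begin{thm}[Kawamata {\cite[Theorem 5.7]{Ka1}, \cite[Theorem 1.9]{Ka2}}]\label{poly}
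In a neighborhood of any nef and big class, the nef cone of $X$ is defined by finitely many linear inequalities.
\end{thm}

In Theorem \ref{bpf} write $A=\sum a_kA_k$ with $a_k>0$ and $A_k$ very ample. The $A_k$ embed $Y$ in a product $P$ of projective spaces, which we equip with the K\"ahler form $\omega_P=\sum a_k\omega_{FS,k}$. Then $f^*\omega_P$ is a smooth semipositive form in $\gamma$. From now on $f$, $Y$ and $P$ refer to the class $\alpha$, and we put
$$\theta=f^*\omega_P\in\alpha.$$

By Zariski's main theorem, the exceptional set $E$ is a proper subvariety which is the union of the positive-dimensional fibers of $f$. Moreover $f:X\backslash E\to Y\backslash f(E)$ is an isomorphism, and $f(E)$ has codimension at least $2$. Hence $\theta>0$ on $X\backslash E$. The set $E$ is not empty, because $\alpha$ is not ample.

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $V\not\subset E$ is irreducible, then $\alpha^{\dim V}\cdot V=\int_V\theta^{\dim V}>0$. Every point of $E$ lies on a curve contracted by $f$, and $\alpha$ vanishes on such a curve. So $E$ is the null locus.

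For some $a>0$ the bundle $aK_X$ has a nowhere vanishing section $\sigma$ \cite{Be}. Since $Y$ is normal and $f(E)$ has codimension at least $2$, the restriction of $\sigma$ to $X\backslash E$ defines a trivialization $\sigma_Y$ of $aK_Y$, and $f^*\sigma_Y=\sigma$. Thus $K_Y\sim_\Q0$ and all discrepancies of $f$ vanish, so $Y$ is a Calabi-Yau model.
\end{proof}

The identity $f^*\sigma_Y=\sigma$ also shows that the Jacobian of $f$ has no zeros over $Y_\reg$. Therefore $f$ identifies $X\backslash E$ with $Y_\reg$.

\section{Preliminary estimates}\label{prelim}

Neither projectivity nor bigness plays a role in this section. Fix a Ricci-flat K\"ahler metric $\chi$ on $X$ and let $\mu=\chi^n/\int_X\chi^n$. If $\omega$ is any Ricci-flat K\"ahler metric, then $\log(\omega^n/\chi^n)$ is pluriharmonic, hence constant, and so
\begin{equation}\label{ma}
\omega^n=[\omega]^n\,\mu.
\end{equation}
Thus all Ricci-flat metrics have the same normalized volume measure. We write $\Delta_\omega u=\tr_\omega\ddb u$ and $u_+=\max(u,0)$.

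\begin{thm}\label{mvi}
Let $\omega$ be a Ricci-flat K\"ahler metric with $\int_X\omega\wedge\chi^{n-1}\leq\Lambda$. There is a constant $C$, depending only on $(X,\chi)$ and $\Lambda$, such that every smooth function $u$ with $\Delta_\omega u\geq-b$, where $b\geq0$ is a constant, satisfies
$$\sup_Xu\leq bs+Cs^{-n}\int_Xu_+\,d\mu\qquad\text{for all }0<s\leq1.$$
\end{thm}

The proof needs a lower bound for the volume of balls.

\begin{lem}\label{balls}
For such $\omega$ we have $\mu(B_\omega(x,r))\geq cr^{2n}$ for all $x\in X$ and $0<r\leq1$, where $c>0$ depends only on $(X,\chi)$ and $\Lambda$.
\end{lem}

\begin{proof}
Let $\rho$ be the $\omega$-distance from $x$, and let $m=\int_X\rho\,d\mu$. Since $\omega\leq(\tr_\chi\omega)\chi$ and $|d\rho|_\omega\leq1$, we have $|d\rho|^2_\chi\leq\tr_\chi\omega$ almost everywhere. The Poincar\'e inequality of the fixed metric $\chi$ gives
$$\int_X(\rho-m)^2d\mu\leq C\int_X\tr_\chi\omega\,d\mu\leq C'\Lambda.$$
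So there is a uniform $R\geq1$ with $\mu\{|\rho-m|\geq R\}\leq\frac14$. In particular $B_\omega(x,m+R)$ has measure at least $\frac34$. If $m>R$, then $B_\omega(x,m-R)$ has measure at most $\frac14$, and the Bishop-Gromov inequality gives
$$3\leq\left(\frac{m+R}{m-R}\right)^{2n}.$$
In any case, then, $m\leq C_nR$. By Bishop-Gromov again, $\mu(B_\omega(x,r))\geq\frac34\,r^{2n}(m+R)^{-2n}\geq cr^{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mvi}]
The Li-Yau estimate \cite{LY} says that on a closed manifold with nonnegative Ricci curvature the heat kernel satisfies
$$H(x,y,s)\leq C_{\dim}\,\mathrm{Vol}(B(x,\sqrt s))^{-1/2}\,\mathrm{Vol}(B(y,\sqrt s))^{-1/2}.$$
By Lemma \ref{balls}, the kernel of $e^{s\Delta_\omega}$ with respect to $\mu$ is therefore at most $Cs^{-n}$ for $0<s\leq1$. The heat semigroup preserves positivity and constants, so
\[
u=e^{s\Delta_\omega}u-\int_0^se^{\tau\Delta_\omega}\Delta_\omega u\,d\tau\leq e^{s\Delta_\omega}u_++bs\leq Cs^{-n}\int_Xu_+\,d\mu+bs.\qedhere
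\]
\end{proof}

Theorem \ref{mvi} loses a power of $s$. The next lemma gains every power.

\begin{lem}\label{thin}
Let $u$ be psh in a neighborhood of a compact set $F\subset X$, with $u=0$ on $F$. Then for all $\delta>0$ and $N>0$,
$$\mu\{x:\ \dist_\chi(x,F)<r,\ u(x)<-\delta\}=O(r^N)\qquad\text{as }r\to0.$$
\end{lem}

\begin{proof}
We use the following textbook estimate \cite[Theorem 4.4.5]{Ho}: if $v$ is psh in the unit ball of $\C^n$, with $v<1$ and $v(0)=0$, then
\begin{equation}\label{hor}
\int_{|z|<1/2}e^{-v}\leq C_n.
\end{equation}

Splitting $F$ into finitely many compact pieces contained in charts, we may work in $\C^n$ with the Euclidean distance and volume. Put $\ve=\delta/(2N)$. By upper semicontinuity there is $R>0$ such that $u$ is defined and at most $\ve$ on the $2R$-neighborhood of $F$. Fix $a\in F$. The function $m(r)=\max_{|z-a|\leq r}u$ is convex in $\log r$, and $0\leq m(r)\leq\ve$ for $r\leq R$. Hence for $r<R/5$
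$$m(5r)-m(r)\leq\frac{\ve\log5}{\log(R/r)}<\eta:=\frac{2\ve}{\log(R/r)}.$$
Choose $p$ with $|p-a|\leq r$ and $u(p)=m(r)\geq0$. Since $B(p,4r)\subset B(a,5r)$, the estimate \eqref{hor} applies to $v(z)=(u(p+4rz)-u(p))/\eta$. Now $B(a,r)\subset B(p,2r)$, and $v<-\delta/\eta$ at the points corresponding to $\{u<-\delta\}$. So
$$\mathrm{Vol}\big(B(a,r)\cap\{u<-\delta\}\big)\leq C_n(4r)^{2n}e^{-\delta/\eta}=C_n(4r)^{2n}(r/R)^N.$$
The $r/2$-neighborhood of $F$ is covered by $O(r^{-2n})$ such balls, centered at the points of a maximal $r/2$-separated subset of $F$. Summing gives the result.
\end{proof}

Let us compare these statements with the literature. Lemma \ref{balls} is equivalent to the diameter bound of \cite[Theorem 3.1]{To1}, which is proved there by averaging lengths of segments and using Yau's volume growth estimate. The idea of treating the distance function as a Sobolev function for the background metric appears in work of Y. Li \cite{Li}, and Chow-Liao \cite{CL} recently used a related bound for the mean distance. Theorem \ref{mvi} is a standard consequence of such a volume bound. For $s=1$ it plays the role of the Green function estimate of Bando-Mabuchi \cite{BM}. Lemma \ref{thin} is a variant of the classical minimum principles for psh functions, for which see \cite{Ze}. The point of this paper is to play Theorem \ref{mvi} and Lemma \ref{thin} against each other.

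\section{Limits of the Ricci-flat metrics}\label{limits}

It suffices to treat an arbitrary sequence of ample classes $\alpha_j\to\alpha$. Indeed, two such sequences can be interlaced, so if the metrics converge along every sequence then the limit depends only on $\alpha$. We discard finitely many terms whenever convenient.

The first step is to choose reference forms. This is a weaker form of \cite[Proposition 4.1]{To1}, with a shorter proof.

\begin{prop}\label{ref}
There are smooth forms $\beta_j\in\alpha_j$ with $\beta_j\geq\frac12\theta$ and $\beta_j\to\theta$ in $C^\infty(X)$.
\end{prop}

\begin{proof}
By Theorem \ref{poly} there is a small closed cube $Q$ centered at $\alpha$, on which $\gamma^n>0$, and in which the nef classes are cut out by finitely many inequalities $\ell_i\geq0$ with $\ell_i$ linear and $\ell_i(\alpha)=0$. They form a convex polytope $\Pi$. Its vertices are nef and big, so by section \ref{algebra} they contain smooth semipositive forms $\theta_1,\dots,\theta_l$.

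Let $\ve_j=\|\alpha_j-\alpha\|\to0$, in the norm with unit ball $Q-\alpha$. The class $\gamma_j=\alpha+(\alpha_j-\alpha)/\ve_j$ lies in $\Pi$, so it contains a convex combination $\eta_j$ of the $\theta_k$. Take $\beta_j=(1-\ve_j)\theta+\ve_j\eta_j$.
\end{proof}

We also recall a definition from \cite[section 7]{EGZ}. A \emph{singular Ricci-flat K\"ahler metric} on $Y$ is a current $\omega_P|_Y+\ddb\psi$ whose local potentials are bounded psh functions on $Y$, and whose Monge-Amp\`ere measure is a constant multiple of $|\sigma_Y|^{2/a}$. Neither measure charges the singular set, so this equation is a condition on $Y_\reg$ alone. Here psh means locally the restriction of a psh function under an embedding. On a normal space, a continuous function has this property as soon as it is psh on the regular part \cite[Th\'eor\`eme 1.7]{De}, \cite{FN}. This fact is used only in the last lines of the proof, to match the definition.

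\begin{proof}[Proof of Theorem \ref{main}(b),(c)]
Write the Ricci-flat metric in $\alpha_j$ as
$$\omega_j=\beta_j+\ddb\vp_j,\qquad\int_X\vp_j\,d\mu=0,$$
and let $\Delta_j$ be its Laplacian. Constants $C$ are independent of $j$. The classes $\alpha_j$ are bounded, so Theorem \ref{mvi} applies to all $\omega_j$ with one constant. By Proposition \ref{ref},
\begin{equation}\label{lap}
\Delta_j\vp_j=n-\tr_{\omega_j}\beta_j\leq n-\tfrac12\tr_{\omega_j}\theta\leq n.
\end{equation}

\medskip
\noindent\emph{Step 1: the potentials are bounded.}
We have $\Delta_\chi\vp_j\geq-\tr_\chi\beta_j\geq-C$, so Green's formula for the fixed metric $\chi$ gives $\vp_j\leq C$. As $\vp_j$ has mean zero, $\int_X(-\vp_j)_+d\mu\leq C$. By \eqref{lap}, Theorem \ref{mvi} applies to $u=-\vp_j$ with $b=n$ and $s=1$. Therefore
\begin{equation}\label{c0}
|\vp_j|\leq C.
\end{equation}

\medskip
\noindent\emph{Step 2: the metrics are bounded.}
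We apply the Schwarz lemma to $f$, as is done for fibrations in \cite{ST, To2}. Let $e_j=\tr_{\omega_j}\theta$. Since $\omega_j$ is Ricci-flat and $f:X\to P$ is holomorphic, the Chern-Lu inequality \cite{Y2} gives $\Delta_j\log e_j\geq-Be_j$ wherever $e_j>0$. Here $B\geq0$ depends only on an upper bound for the bisectional curvature of $\omega_P$. With $D=2B+2$, \eqref{lap} yields
$$\Delta_j(\log e_j-D\vp_j)\geq e_j-Dn.$$
At a maximum point of $e_je^{-D\vp_j}$ we thus have $e_j\leq Dn$. By \eqref{c0} it follows that $e_j\leq C$ everywhere, so
\begin{equation}\label{schwarz}
\theta\leq C\omega_j\qquad\text{on }X.
\end{equation}
On a compact subset of $X\backslash E$ this bounds the eigenvalues of $\omega_j$ with respect to $\chi$ from below. Their product is bounded by \eqref{ma}, so they are also bounded from above.

We now use the interior Evans-Krylov and Schauder estimates (see e.g. \cite{Wa}): if $w$ is smooth on a ball, $|w|\leq C$, $C^{-1}I\leq(w_{k\bar l})\leq CI$, and $\log\det(w_{k\bar l})$ is bounded in every $C^m$ norm, then $w$ is bounded in every $C^m$ norm on smaller balls. Applied to local potentials of $\omega_j$, they show that $(\vp_j)$ is precompact in $C^\infty_{\rm loc}(X\backslash E)$. Every limit point $\omega'$ of $(\omega_j)$ is a K\"ahler metric on $X\backslash E$ with $\omega'^n=\alpha^n\mu$, and so it is Ricci-flat.

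\medskip
\noindent\emph{Step 3: there is only one limit.}
Here we borrow an argument which Fu-Xiao \cite{FX} used to study equality in the Khovanskii-Teissier inequalities. Suppose that $\omega_{j_k}\to\omega'$ and $\omega_{l_k}\to\omega''$. By Fatou's lemma,
$$\int_{X\backslash E}\omega''\wedge\omega'^{\,n-1}\leq\lim_{k\to\infty}\alpha_{l_k}\cdot\alpha_{j_k}^{n-1}=\alpha^n=\int_{X\backslash E}\omega'^{\,n}.$$
The eigenvalues $\lambda_i$ of $\omega''$ with respect to $\omega'$ have product $1$, so
$$\omega''\wedge\omega'^{\,n-1}=\frac{\lambda_1+\dots+\lambda_n}{n}\,\omega'^{\,n}\geq\omega'^{\,n},$$
with equality only where all $\lambda_i=1$. Hence $\omega''=\omega'$, and the whole sequence converges to a metric $\omega_\infty$.

The manifold $(X\backslash E,\omega_\infty)$ is connected, noncompact and Ricci-flat, and it has finite volume. A complete noncompact manifold with nonnegative Ricci curvature has infinite volume \cite{Y3}, so $\omega_\infty$ is incomplete. This proves (b).

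\medskip
\noindent\emph{Step 4: the limit potential is constant on fibers.}
Pass to a subsequence with $\vp_j\to\vp$ in $C^\infty_{\rm loc}(X\backslash E)$. Then $\vp$ is bounded and $\theta+\ddb\vp=\omega_\infty$ on $X\backslash E$. Extend $\vp$ to $E$ by taking upper limits. Bounded psh functions extend across analytic sets in this way, so $\theta+\ddb\vp$ is a closed positive current on $X$. It lies in $\alpha$ and extends $\omega_\infty$.

Fix $y\in Y$ and let $F=f^{-1}(y)$. Let $v$ be a smooth potential for $\omega_P$ near $y$ with $v(y)=0$. Then $\vp+v\circ f$ is psh near $F$ and equals $\vp$ on $F$. Since $F$ is a compact connected analytic set, the maximum principle shows that $\vp$ is equal to a constant $M$ on $F$.

\medskip
\noindent\emph{Step 5: the limit potential is continuous.}
As $\vp$ is upper semicontinuous and $y$ is arbitrary, it is enough to show that $\liminf\vp(x)\geq M$ as $x$ tends to $F$. From now on constants may depend on $y$, but not on the parameter $T$ below.

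Embed $P$ real-analytically in a Euclidean space, for instance by Hermitian projection matrices, and put $h(x)=|f(x)-y|^2$. This is a real-analytic function on $X$ with zero set $F$, so \L ojasiewicz's inequality \cite{Lo} gives $\kappa>0$ with
\begin{equation}\label{loj}
\dist_\chi(x,F)\leq Ch(x)^\kappa.
\end{equation}
Since $h$ is the pullback of a smooth function on $P$, we have $\ddb h\leq C\theta$. By \eqref{schwarz}, $\Delta_jh\leq C$.

Fix $\delta>0$. For $T\geq1$ consider
$$w_j=M-\delta-\vp_j-Th,\qquad w=M-\delta-\vp-Th.$$
By \eqref{lap}, $\Delta_jw_j\geq-CT$. Theorem \ref{mvi} with $s=T^{-2}$, followed by bounded convergence, gives
\begin{equation}\label{key}
\limsup_{j\to\infty}\ \sup_Xw_j\leq\frac CT+CT^{2n}\int_Xw_+\,d\mu.
\end{equation}

We claim that the right side tends to $0$ as $T\to\infty$. The function $w_+$ is at most $2\sup|\vp|$. At a point where it is positive we have $\vp<M-\delta$ and $h\leq C/T$. By \eqref{loj} such a point lies within distance $CT^{-\kappa}$ of $F$, and for large $T$ it satisfies $|v\circ f|\leq\delta/2$. So the psh function $u=\vp+v\circ f-M$, which vanishes on $F$, is less than $-\delta/2$ there. Lemma \ref{thin} with $N=(2n+1)/\kappa$ gives $\int_Xw_+\,d\mu=O(T^{-2n-1})$, which proves the claim.

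Fix $T$ so that the right side of \eqref{key} is less than $\delta$. Then for all large $j$
\begin{equation}\label{lower}
\vp_j\geq M-2\delta-Th\qquad\text{on }X.
\end{equation}
The same inequality holds for $\vp$ on $X\backslash E$, and therefore on $X$, by the definition of $\vp$ on $E$. Since $h$ is continuous and vanishes on $F$, and $\delta$ is arbitrary, $\vp$ is continuous.

\medskip
Finally, $f$ is a continuous surjection of compact Hausdorff spaces and $\vp$ is constant on its fibers, so $\vp=\psi\circ f$ with $\psi$ continuous on $Y$. On $Y_\reg\cong X\backslash E$ the form $\omega_P|_Y+\ddb\psi$ is the K\"ahler metric $\omega_\infty$, so its local potentials are psh on $Y$. Its volume form is $\alpha^n\mu$. This is a constant multiple of $|\sigma|^{2/a}$, because $\log(\mu/|\sigma|^{2/a})$ is pluriharmonic on $X$. Thus $\omega_P|_Y+\ddb\psi$ is a singular Ricci-flat K\"ahler metric on $Y$, and its pullback is $\theta+\ddb\vp$. This proves (c).
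\end{proof}

\section{Examples}\label{examples}

Two standard examples, both discussed in \cite{To1}, show why Lemma \ref{thin} is needed. Without it, one could bound the integral of $w_+$ only by a multiple of $\mu\{h\leq C/T\}$. Theorem \ref{mvi} requires $s=o(1/T)$ in Step 5, so this volume would have to be $o(T^{-n})$.

Let $X$ be a Kummer surface and let $f$ contract its sixteen exceptional curves. Near a singular point $y$, the surface $Y$ is $\C^2/\pm1$, embedded by $(z_1^2,z_1z_2,z_2^2)$. So $h$ is comparable to $|z|^4$, and $\mu$ is a multiple of Lebesgue measure. The volume of $\{h\leq1/T\}$ is then of order $T^{-1}$, while $n=2$.

Next let $f$ be a projective small resolution of a nodal quintic threefold. Near a node, $Y$ is the cone $z_1^2+\dots+z_4^2=0$, the function $h$ is comparable to $|z|^2$, and $\mu$ is comparable to $|dz_1\wedge dz_2\wedge dz_3/z_4|^2$. The volume is of order $T^{-2}$, while $n=3$.

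In both cases the neighborhoods of the fiber are too large, by an amount that depends on the singularity. Lemma \ref{thin} beats every power of $T$, and this is why the proof needs no information about the singularities of $Y$.

\section{Further directions}\label{further}

The argument gives slightly more than Theorem \ref{main}.

\begin{prop}
The potentials $\vp_j$ converge to $\vp$ uniformly on $X$.
\end{prop}

\begin{proof}
Two limit points of $(\vp_j)$ differ by a bounded pluriharmonic function on $X\backslash E$. It extends to $X$, so it is constant, and it is zero by the normalization. Thus the whole sequence converges to $\vp$, in particular in $L^1$. Since $\vp$ is continuous and $\beta_j\to\theta$ smoothly, Hartogs' lemma gives $\limsup_j\sup_X(\vp_j-\vp)\leq0$. By \eqref{lower}, every fiber has a neighborhood on which $\vp_j\geq\vp-3\delta$ for all large $j$. Finitely many such neighborhoods cover $X$.
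\end{proof}

Tosatti asks in \cite[section 2]{To3} whether uniform convergence holds for all nef and big $(1,1)$ classes, and notes that for integral classes it follows from \cite{EGZ, CGZ}. In our proof, projectivity enters through the map $f:X\to P$ and Proposition \ref{ref}. It is natural to try the same method on K\"ahler manifolds, in view of recent work on the transcendental base-point-free theorem \cite{HX}. We have not carried this out.

The method has two limitations. It relies on the Ricci curvature of the approximating metrics, so it does not recover the continuity theorems of \cite{DZ, GGZ, CC} for general $L^p$ densities. It also gives no modulus of continuity, because the radius $R$ in Lemma \ref{thin} comes from upper semicontinuity alone. It would be interesting to know whether a quantitative version leads to the H\"older continuity expected in \cite{To3}.

\end{document}
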